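\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\td}{\boldsymbol{\delta}}
\newcommand{\DG}{\operatorname{Diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

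\title[Symmetric Wavelets and Framelets]{Symmetric Orthonormal Wavelets and the Minimum Number of Generators of Symmetric Quasi-Tight Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Haar wavelet is the only real-valued compactly supported dyadic orthonormal wavelet with symmetry. This obstruction has driven the study of symmetric tight and quasi-tight framelets with few generators. For every integer dilation matrix $M$ in every dimension, we prove that the minimum number of generators of a real-valued compactly supported symmetric quasi-tight framelet of class $C^n$ is $\max\{|\det M|-1,2\}$, whatever $n$ is. If $|\det M|\ge 3$, and in particular for the dyadic dilation of the plane, the minimum is attained by orthonormal bases. The lower bound assumes no multiresolution analysis. It rests on a converse of the oblique extension principle: every compactly supported tight framelet, and every compactly supported quasi-tight framelet with at most $|\det M|$ generators, comes from a compactly supported refinable vector function and a finitely supported filter bank.
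\end{abstract}

\maketitle

\section{Introduction, Motivations and Main Results}

A compactly supported wavelet or framelet is usually obtained by factorizing a matrix of Laurent polynomials, and symmetry of the generators puts severe constraints on the factors. For the dilation $2$ on the line, these constraints leave only the Haar wavelet among real-valued orthonormal wavelets \cite[Theorem~8.1.4]{daub}. One therefore allows redundancy and tries to keep it small. Symmetric tight framelets with two generators were characterized in \cite{han13,hm04}, and Diao, Han and Lu \cite{dhl} did the same for quasi-tight framelets. These results concern the dilation $2$ in one variable and start from a given scalar refinable function. The question behind them is how many generators a smooth, real-valued, compactly supported framelet with symmetry really needs. We answer it for all dilation matrices, without assuming that a refinable function exists.

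\subsection{Main result on the minimum number of symmetric generators}

Throughout the paper, $M$ is a \emph{dilation matrix}, that is, a $d\times d$ integer matrix whose eigenvalues all have modulus greater than one. We write
\[
m:=|\det M|,\qquad N:=M^\tp,\qquad \psi_{j;k}:=m^{j/2}\psi(M^j\cdot-k),\quad j\in\Z,\ k\in\Z^d.
\]
Let $\psi^1,\dots,\psi^s\in L_2(\R^d)$ and $\eps_1,\dots,\eps_s\in\{\pm1\}$. We call $\{\psi^1,\dots,\psi^s\}_{(\eps_1,\dots,\eps_s)}$ a (homogeneous) \emph{quasi-tight framelet} if the functions $\psi^\ell_{j;k}$ form a Bessel sequence and
\begin{equation}\label{qtf}
f=\sum_{\ell=1}^s\sum_{j\in\Z}\sum_{k\in\Z^d}\eps_\ell\la f,\psi^\ell_{j;k}\ra\psi^\ell_{j;k},\qquad f\in L_2(\R^d).
\end{equation}
It is a \emph{tight framelet} if all $\eps_\ell=1$, and an \emph{orthonormal wavelet} if the $\psi^\ell_{j;k}$ form an orthonormal basis. A function $f$ \emph{has symmetry} about $x_0\in\R^d$ if $f(2x_0-\cdot)=f$ or $f(2x_0-\cdot)=-f$. It has \emph{$n$ vanishing moments} if $\wh f(\xi):=\int f(x)e^{-ix\cdot\xi}dx=O(|\xi|^n)$ as $\xi\to0$.

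A \emph{digit set} $\mathcal D$ is a complete set of representatives of $\Z^d/M\Z^d$. Its \emph{tile} is the compact set $T:=\{\sum_{j\ge1}M^{-j}k_j: k_j\in\mathcal D\}$, whose measure is denoted by $|T|$.

\begin{theorem}\label{thm:main}
Let $M$ be a $d\times d$ dilation matrix and let $n\in\N$.
\begin{enumerate}
\item If $m\ge3$, there is an orthonormal wavelet $\{\psi^1,\dots,\psi^{m-1}\}$ whose generators are real-valued, compactly supported and of class $C^n$, have $n$ vanishing moments, and have symmetry about a common point. It is derived from a real-valued, compactly supported, symmetric scalar refinable function in $C^n$ with orthonormal integer shifts.
\item If $m=2$, there is a tight framelet $\{\psi^1,\psi^2\}$ whose generators are real-valued, compactly supported and of class $C^n$, have $n$ vanishing moments, and have symmetry about a common point.
\item Every compactly supported quasi-tight framelet has at least $m-1$ generators. If $m=2$ and it has a single generator $\psi$ which is real-valued and has symmetry, then
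\begin{equation}\label{haar}
\psi=\pm|T|^{-1}\big(\chi_T(M\cdot-l-k_0)-\chi_T(M\cdot-l-k_1)\big)
\end{equation}
for some $l\in\Z^d$ and some digit set $\{k_0,k_1\}$ with tile $T$. In particular, $\psi$ is discontinuous.
\end{enumerate}
Consequently, the minimum number of generators of a real-valued compactly supported quasi-tight (or tight) framelet of class $C^n$ with symmetry is $\max\{m-1,2\}$.
\end{theorem}

Thus the classical conflict between orthogonality and symmetry occurs exactly for determinant $\pm2$. It is absent for $M=2I_d$ as soon as $d\ge2$. The theorem concerns symmetry about a point only, and its proof gives no bound on the size of the supports.

\subsection{A converse of the oblique extension principle}

Item (3) is a statement about arbitrary compactly supported framelets, so we must first show that they come from filter banks. Let $\T^d:=\R^d/2\pi\Z^d$. The word \emph{periodic} means $2\pi\Z^d$-periodic, and a \emph{trigonometric polynomial} is a Laurent polynomial in $e^{-i\xi_1},\dots,e^{-i\xi_d}$. Let $\Omega\ni0$ be a complete set of representatives of $2\pi N^{-1}\Z^d/2\pi\Z^d$. Put $\td(0):=1$ and $\td(\omega):=0$ for $\omega\neq0$, and let $A^*$ denote the conjugate transpose of a matrix $A$.

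\begin{theorem}\label{thm:oep}
Let $\{\psi^1,\dots,\psi^s\}_{(\eps_1,\dots,\eps_s)}$ be a compactly supported quasi-tight framelet and put $\psi:=(\psi^1,\dots,\psi^s)^\tp$. Suppose that it is tight or that $s\le m$. Then there exist $r\in\N$, a compactly supported $\phi\in(L_2(\R^d))^r$, and matrices $a$, $\Theta=\Theta^*$ and $b$ of trigonometric polynomials, of sizes $r\times r$, $r\times r$ and $s\times r$, such that
\begin{gather}
\wh\phi(N\xi)=a(\xi)\wh\phi(\xi),\qquad \wh\psi(N\xi)=b(\xi)\wh\phi(\xi),\qquad \wh\phi(0)^*\Theta(0)\wh\phi(0)=1,\label{ref}\\
a(\xi)^*\Theta(N\xi)a(\xi+\omega)+b(\xi)^*\DG(\eps_1,\dots,\eps_s)b(\xi+\omega)=\td(\omega)\Theta(\xi),\qquad\omega\in\Omega.\label{oep}
\end{gather}
Moreover, the following hold.
\begin{enumerate}
\item If the framelet is tight, then $\Theta(\xi)$ is positive semidefinite for all $\xi\in\R^d$.
\item If $d\le2$ or $s<2(m-1)$, one can take $r\le s/(m-1)$.
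\item If the framelet is tight and $s=m-1$, one can take $r=1$, $\Theta=1$ and $\wh\phi(0)=1$.
\item No nonzero generator $\psi^\ell$ belongs to $C^\infty(\R^d)$.
\end{enumerate}
\end{theorem}

Identities \eqref{ref} and \eqref{oep} are those of the oblique extension principle \cite{chs02,dhrs03}. Hence this principle produces all compactly supported tight framelets. For $d=1$ and $M=2$, the theorem shows that every compactly supported quasi-tight framelet with two generators arises from a generalized spectral factorization \eqref{oep} with $r\le2$; the case $r=1$ is the setting of \cite{dhl}. Example~\ref{ex:smooth} shows that the conclusion fails for three generators.

\subsection{Paper structure}

Section~\ref{sec:back} discusses earlier work and gives two examples. Section~\ref{sec:approx} proves an approximation theorem for orthogonal matrices of trigonometric polynomials with symmetry. It is applied in Section~\ref{sec:constr} to prove items (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:struct}, which is independent of Sections~\ref{sec:approx} and~\ref{sec:constr}, proves Theorem~\ref{thm:oep} and item (3) of Theorem~\ref{thm:main}.

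\section{Background and Examples of Framelets with Symmetry}\label{sec:back}

\subsection{Earlier work and known tools}

In one variable, real-valued symmetric orthonormal wavelets were constructed for $M=3$ in \cite{cl95} and for $M=4$ in \cite{han98}, and symmetric orthonormal refinable functions for general $M\ge3$ in \cite{bw99}. For $M=2I_2$, Kova\v cevi\'c and Vetterli \cite{kv92} observed that nonseparable filter banks can be both orthogonal and symmetric, and Lai and Roach \cite{lr} constructed such wavelets with short support. To our knowledge, no arbitrarily smooth family was known for $M=2I_2$. For quincunx dilations, the obstruction to symmetry of orthonormal wavelets goes back to \cite{cd93}, and tight framelets with three symmetric generators are constructed in \cite{hjsz}. For a general dilation matrix, and without symmetry, there are arbitrarily smooth compactly supported tight framelets \cite{gr98,han03} and arbitrarily smooth orthonormal wavelets with fast decay \cite{bow01,han03}.

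Our construction approximates a smooth filter bank by polynomial ones. The use of the Lie product formula for this purpose comes from the proof that polynomial loops are dense in the loop group of a compact semisimple group \cite[Section~3.5]{ps}. Lawton \cite{law04} combined it with Hermite interpolation to approximate univariate orthogonal filters. What we add is a multivariate version with symmetry, and a symmetric smooth filter to which it applies for every $M$. The orthonormality argument is a form of Cohen's criterion \cite[Section~6.3]{daub}.

For orthonormal wavelets on the line, Lemari\'e-Rieusset \cite{lem92} and Auscher \cite{aus95} showed that compact support or mild localization, under weak regularity assumptions, forces a multiresolution analysis. For tight framelets, rapid decay is not sufficient \cite{bjmp}. The space $V$ of Section~\ref{sec:struct} is, in the tight case, the space of negative dilates studied in \cite{br05}. Homogeneous framelets are linked to refinable structures with measurable filters in \cite{ams14,han17}. In Theorem~\ref{thm:oep}, the finiteness of $r$, the compact support of $\phi$ and the finite support of all filters are conclusions. Its item (3) is the converse of Lawton's theorem \cite{law90}.

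We use two known facts. The first is the unitary extension principle \cite{han03,rs97}. Suppose that trigonometric polynomials $b_0=a,b_1,\dots,b_s$ satisfy $a(0)=1$ and
\begin{equation}\label{uep}
\sum_{\ell=0}^s\ol{b_\ell(\xi)}b_\ell(\xi+\omega)=\td(\omega),\qquad\omega\in\Omega.
\end{equation}
Then the formulas
\begin{equation}\label{phipsi}
\wh\phi(\xi):=\prod_{j\ge1}a(N^{-j}\xi),\qquad \wh{\psi^\ell}(N\xi):=b_\ell(\xi)\wh\phi(\xi)
\end{equation}
define compactly supported functions in $L_2(\R^d)$, and $\{\psi^1,\dots,\psi^s\}$ is a tight framelet. The second fact \cite{gm92} is that the tile $T$ of a digit set $\mathcal D$ satisfies
\begin{equation}\label{tile}
MT=\bigcup_{k\in\mathcal D}(T+k),\qquad T+\Z^d=\R^d.
\end{equation}
Hence $|T|>0$, and a comparison of measures shows that the first union is disjoint up to null sets.

\subsection{Illustrative examples}

\begin{exmp}
Let $M=2I_2$ and
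\[
h(\xi):=\tfrac1{\sqrt2}\big(\cos\tfrac{\xi_1+\xi_2}2,\ \cos\tfrac{\xi_1-\xi_2}2,\ \sin\tfrac{\xi_1+\xi_2}2,\ \sin\tfrac{\xi_1-\xi_2}2\big)^\tp.
\]
Up to phase factors, our four filters are the entries of $W(2\xi)^\tp h(\xi)$. Here $W$ is a real orthogonal matrix of trigonometric polynomials with $W(-\xi)=JW(\xi)J$ and $J=\DG(1,1,-1,-1)$. The functions $\phi,\psi^1$ are symmetric and $\psi^2,\psi^3$ are antisymmetric about $(\frac12,\frac12)$. For $M=2$ on the line, the same scheme has $J=\DG(1,-1)$. Up to signs, $W(\xi)$ must then be the rotation by an angle $k\xi$ with $k\in\Z$, so it cannot be deformed. Lemma~\ref{lem:span} shows that this rigidity disappears from size three on.
\end{exmp}

\begin{exmp}\label{ex:smooth}
Let $d=1$ and $M=2$. Take a real-valued compactly supported $\varphi\in C^\infty(\R)$ with $\varphi(1-\cdot)=\varphi$ and $\sum_k\varphi(\cdot-k)=1$. Put $u:=\varphi(2\cdot)+\varphi(2\cdot-1)$, $v:=(u+\varphi)/2$, and
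\begin{gather*}
f_1:=\sum_{k\ge0}(u-\varphi)(\cdot-k),\qquad f_2:=v-v(\cdot+1),\\
\psi^1:=\varphi(2\cdot)-\varphi(2\cdot-1),\qquad\psi^2:=(f_1+f_2)/\sqrt2,\qquad\psi^3:=(f_1-f_2)/\sqrt2.
\end{gather*}
Since $\sum_{k\in\Z}(u-\varphi)(\cdot-k)=0$, the function $f_1$ is compactly supported and odd. So is $f_2$. Thus the three generators are antisymmetric compactly supported $C^\infty$ functions, and they generate a Bessel sequence.

Write $S_{f,g}:=\sum_k\la\cdot,g(\cdot-k)\ra f(\cdot-k)$ and $Df:=\sqrt2f(2\cdot)$. Then $DS_{\varphi,\varphi}D^{-1}=S_{u,u}+S_{\psi^1,\psi^1}$. Because $u-\varphi=f_1-f_1(\cdot-1)$, we also have
\[
S_{u,u}-S_{\varphi,\varphi}=S_{u-\varphi,v}+S_{v,u-\varphi}=S_{f_1,f_2}+S_{f_2,f_1}=S_{\psi^2,\psi^2}-S_{\psi^3,\psi^3}.
\]
As $\wh\varphi(0)=1$, the operators $D^jS_{\varphi,\varphi}D^{-j}$ tend weakly to $I$ as $j\to\infty$ and to $0$ as $j\to-\infty$. By telescoping, $\{\psi^1,\psi^2,\psi^3\}_{(1,1,-1)}$ is a quasi-tight framelet. The proof of item (4) of Theorem~\ref{thm:oep} shows that it admits no representation \eqref{ref}. So compactly supported dyadic quasi-tight framelets can be $C^\infty$ with three generators but not with two, while tight ones never are.
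\end{exmp}

\section{Orthogonal Matrices of Trigonometric Polynomials with Symmetry}\label{sec:approx}

Fix integers $p\ge2$ and $q\ge1$. Put $\nu:=p+q$ and $J:=\DG(I_p,-I_q)$, and let $e_1,\dots,e_\nu$ be the standard basis of $\R^\nu$. Let $\cP$ be the group of all $\nu\times\nu$ matrices $W$ of real-valued trigonometric polynomials such that
\begin{equation}\label{group}
W(\xi)^\tp W(\xi)=I_\nu,\qquad W(-\xi)=JW(\xi)J.
\end{equation}
The second condition plays the role of compatible symmetry in \cite{dhl}. A \emph{symmetric unit vector} is a periodic $C^\infty$ map $v:\R^d\to\R^\nu$ with $|v|=1$ and $v(-\xi)=Jv(\xi)$. We call it \emph{admissible} if there is a symmetric unit vector $u$ with $u\cdot e_1>-1$ and $v\cdot u>-1$ everywhere.

\begin{theorem}\label{thm:approx}
Let $v$ be admissible, $L\in\N$ and $\varepsilon>0$. Then there is $W\in\cP$ such that
\[
|W(\xi)e_1-v(\xi)|\le\varepsilon\dist(\xi,2\pi\Z^d)^L,\qquad\xi\in\R^d.
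\]
\end{theorem}

The proof needs one lemma. Let $\mathfrak g$ be the space of periodic $C^\infty$ real matrix functions $X$ with $X^\tp=-X$ and $X(-\xi)=JX(\xi)J$. Let $\mathfrak p$ be its subspace of matrices of trigonometric polynomials.

\begin{lemma}\label{lem:span}
The set $\mathcal E:=\{X\in\mathfrak p: e^{tX}\in\cP\text{ for all }t\in\R\}$ spans $\mathfrak p$.
\end{lemma}

\begin{proof}
Split the indices into the blocks $\{1,\dots,p\}$ and $\{p+1,\dots,\nu\}$, and put $E_{ij}:=e_ie_j^\tp-e_je_i^\tp$. The space $\mathfrak p$ is spanned by the matrices $\cos(k\cdot\xi)E_{ij}$ with $i\ne j$ in the same block and $\sin(k\cdot\xi)E_{il}$ with $i\le p<l$, where $k\in\Z^d$. Let $i\ne j$ lie in one block and $l$ in the other, and put
\[
X_\pm(\xi):=\cos(k\cdot\xi)E_{ij}\pm\sin(k\cdot\xi)E_{il}.
\]
Then $X_\pm=e_iy^\tp-ye_i^\tp$ for a unit vector $y=y(\xi)$ orthogonal to $e_i$. Hence $X_\pm^3=-X_\pm$ and
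\[
e^{tX_\pm}=I_\nu+(\sin t)X_\pm+(1-\cos t)X_\pm^2\in\cP.
\]
Since $p\ge2$ and $q\ge1$, each spanning matrix equals $(X_++X_-)/2$ or $(X_+-X_-)/2$ for some choice of $i,j,l$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:approx}}]
\emph{Step 1: a smooth extension.} Let $u,v$ be symmetric unit vectors with $\cos\theta:=u\cdot v>-1$ and $\theta\in[0,\pi)$. The quotient $\theta/\sin\theta$ is an analytic function of $\cos\theta$ on $(-1,1]$. Therefore $X:=\frac{\theta}{\sin\theta}(vu^\tp-uv^\tp)$ belongs to $\mathfrak g$, and $e^Xu=v$. Applying this twice, we write the given admissible $v$ as $W_0e_1$, where $W_0=e^{X_1}e^{X_2}$ and $X_1,X_2\in\mathfrak g$.

\emph{Step 2: approximation.} Let $\ol{\cP}$ be the closure of $\cP$ in the Banach algebra of periodic $C^L$ matrix functions. It is closed under multiplication. In any Banach algebra we have the Lie product formula
\[
e^{Y_1+\dots+Y_K}=\lim_{j\to\infty}\big(e^{Y_1/j}\cdots e^{Y_K/j}\big)^j.
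\]
With Lemma~\ref{lem:span}, it gives $e^X\in\ol{\cP}$ for all $X\in\mathfrak p$. The Fej\'er means of any $X\in\mathfrak g$ lie in $\mathfrak p$ and converge to $X$ in $C^L$. Hence $e^X\in\ol{\cP}$ for all $X\in\mathfrak g$, and there are $V_j\in\cP$ with $V_j\to W_0$ in $C^L$.

\emph{Step 3: interpolation at the origin.} Let $\tau$ send a matrix function to its Taylor polynomial of degree less than $L$ at $0$. It is a continuous homomorphism onto the finite-dimensional algebra of real matrix polynomials modulo terms of degree at least $L$. The elements of this algebra that satisfy \eqref{group} form a closed subgroup $G$ of its group of units. The Lie algebra of $G$ consists of the elements with $X^\tp=-X$ and $X(-\xi)=JX(\xi)J$. Every real Taylor polynomial is that of a real-valued trigonometric polynomial, so symmetrization shows that this Lie algebra is $\tau(\mathfrak p)$.

By Lemma~\ref{lem:span}, there are $Y_1,\dots,Y_K\in\mathcal E$ whose images form a basis of $\tau(\mathfrak p)$. Put $\Phi(t):=e^{t_1Y_1}\cdots e^{t_KY_K}\in\cP$ for $t\in\R^K$. By the inverse function theorem, $\tau\circ\Phi$ maps a neighborhood of $0$ diffeomorphically onto a neighborhood of the identity in $G$. Now $\tau(V_j^\tp W_0)$ tends to the identity in $G$. So for large $j$ it equals $\tau(\Phi(t^{(j)}))$, where $t^{(j)}\to0$. The matrices $W_j:=V_j\Phi(t^{(j)})\in\cP$ satisfy $\tau(W_j)=\tau(W_0)$ and $W_j\to W_0$ in $C^L$. By Taylor's formula and periodicity, $W=W_j$ has the required property for large $j$.
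\end{proof}

\section{Construction of Symmetric Wavelets and Tight Framelets}\label{sec:constr}

In this section $\|\cdot\|$ is a norm on $\R^d$ such that $\|N^{-1}\xi\|\le\lambda\|\xi\|$ for some $\lambda\in(0,1)$. It exists because $N^{-1}$ has spectral radius less than one. We also regard $N$ as an $m$-to-one map of $\T^d$.

\subsection{Filter banks with symmetry}

If $m$ is odd, put $c:=0$. If $m$ is even, then $M$ is singular modulo $2$, and we choose $c\in\Z^d\setminus(2\Z^d+M\Z^d)$. The set $\Lambda:=c/2+\Z^d$ satisfies $\Lambda=-\Lambda$ and consists of $m$ classes modulo $M\Z^d$. Negation fixes the class of $\gamma$ exactly when $2\gamma\in M\Z^d$. For even $m$ no class is fixed, and for odd $m$ only the class of $0$ is. So with $q:=\lfloor m/2\rfloor$, the classes have representatives $\pm\gamma_1,\dots,\pm\gamma_q$, together with $0$ if $m$ is odd.

Let $h(\xi)$ be the column vector with the entries
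\[
\tfrac1{\sqrt m}\ \ (\text{only if $m$ is odd}),\qquad\sqrt{\tfrac2m}\cos(\gamma_j\cdot\xi)\ \ (1\le j\le q),\qquad\sqrt{\tfrac2m}\sin(\gamma_j\cdot\xi)\ \ (1\le j\le q),
\]
in this order. If $m=2$, we place an additional entry $0$ in front. Then $h$ has $\nu:=\max\{m,3\}$ entries and $p:=\nu-q\ge2$, so Section~\ref{sec:approx} applies. The product $h(\xi)\cdot h(\xi+\omega)$ is the average of $e^{i\gamma\cdot\omega}$ over the $m$ representatives $\gamma$. Hence, for $\omega\in\Omega$ and $k\in\Z^d$,
\begin{equation}\label{h}
h(\xi)\cdot h(\xi+\omega)=\td(\omega),\qquad h(-\xi)=Jh(\xi),\qquad h(\xi+2\pi k)=(-1)^{c\cdot k}h(\xi).
\end{equation}
In particular, $\{h(\xi+\omega)\}_{\omega\in\Omega}$ is an orthonormal basis of $\R^\nu$ if $m\ge3$.

For $W\in\cP$, define
\begin{equation}\label{filters}
(\beta_0,\dots,\beta_{\nu-1})^\tp(\xi):=W(N\xi)^\tp h(\xi),\qquad
b_\ell(\xi):=\begin{cases}e^{-ic\cdot\xi/2}\beta_\ell(\xi),&\ell<p,\\ ie^{-ic\cdot\xi/2}\beta_\ell(\xi),&\ell\ge p,\end{cases}
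\end{equation}
and $a:=b_0$. By \eqref{group} and \eqref{h}, the $b_\ell$ are trigonometric polynomials satisfying \eqref{uep} with $s=\nu-1$. The real function $\beta_\ell$ is even for $\ell<p$ and odd for $\ell\ge p$.

Suppose that $a(0)=1$, and define $\phi$ and $\psi^\ell$ by \eqref{phipsi}. Put $\psi^0:=\phi$ and $x_0:=\sum_{j\ge1}M^{-j}c/2$. Then $e^{ix_0\cdot\xi}\wh{\psi^\ell}(\xi)$ is real and even for $\ell<p$, and purely imaginary and odd for $\ell\ge p$. Thus $\{\psi^1,\dots,\psi^{\nu-1}\}$ is a real-valued compactly supported tight framelet with symmetry about $x_0$, and $\phi$ is real-valued and symmetric about $x_0$.

\subsection{Smoothness and vanishing moments}

A \emph{gauge} is a continuous even periodic function $\rho$ which is positive outside $2\pi\Z^d$ and equals $\|\xi\|$ near $0$. It is comparable to $\dist(\xi,2\pi\Z^d)$.

\begin{prop}\label{prop:smooth}
Let $\rho$ be a gauge, $\mu\in(0,1)$, and let $v$ be admissible. Suppose that
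\[
\alpha(\xi):=v(N\xi)\cdot h(\xi)
\]
equals $1$ near $0$ and vanishes wherever $\rho(\xi)>\mu\rho(N\xi)$. Then for all $n\in\N$ and $\delta>0$ there is $W\in\cP$ such that $a(0)=1$, $\sup|\beta_0-\alpha|<\delta$, the functions $\phi,\psi^1,\dots,\psi^{\nu-1}$ belong to $C^n$, and $\psi^1,\dots,\psi^{\nu-1}$ have $n$ vanishing moments.
\end{prop}

\begin{proof}
Define $\sigma>0$ by $\mu=\|N\|^{-\sigma}$, and fix an integer $L\ge n$ with $\sigma L>n+d$. Take $\varepsilon>0$ with $\varepsilon(\max\rho)^L<\min\{\mu^L,\delta\}$. Theorem~\ref{thm:approx} provides $W\in\cP$ with $|We_1-v|\le\varepsilon\rho^L$. Then
\begin{equation}\label{close}
|\beta_0(\xi)-\alpha(\xi)|\le\varepsilon\rho(N\xi)^L<\delta.
\end{equation}
Near $0$ we have $\alpha=1$, which means $h(\xi)=v(N\xi)$. Hence $W(N\xi)^\tp h(\xi)=e_1+O(|\xi|^L)$. This gives $a(0)=1$ and the vanishing moments.

Next,
\begin{equation}\label{lyap}
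\rho(\xi)^L|a(\xi)|\le\mu^L\rho(N\xi)^L,\qquad\xi\in\R^d.
\end{equation}
Indeed, if $\rho(\xi)\le\mu\rho(N\xi)$, this follows from $|a|\le1$. Otherwise $\alpha(\xi)=0$, and it follows from \eqref{close} and the choice of $\varepsilon$. Iterating \eqref{lyap} and using $|a|\le1$, we get
\[
\rho(N^{-j}\xi)^L|\wh\phi(\xi)|\le\mu^{jL}\rho(\xi)^L,\qquad j\in\N.
\]
Choose $t_0>0$ such that $\rho(\xi)=\|\xi\|$ for $\|\xi\|\le t_0$. For $\|\xi\|>t_0$, let $j$ be the least positive integer with $\|N^{-j}\xi\|\le t_0$. Then $\rho(N^{-j}\xi)\ge t_0/\|N\|$ and $\mu^j=\|N\|^{-\sigma j}\le(\|\xi\|/t_0)^{-\sigma}$. Therefore $|\wh\phi(\xi)|\le C\|\xi\|^{-\sigma L}$, and $\phi\in C^n$. Each $\psi^\ell$ is a finite linear combination of the functions $\phi(M\cdot-k)$, so $\psi^\ell\in C^n$.
\end{proof}

\subsection{A symmetric filter whose zeros can be avoided}

For even $m$, the last identity in \eqref{h} forces $\alpha$ to change sign. The next lemma provides a sign pattern which is compatible with both admissibility and orthonormality. Let $h_1$ be the first entry of $h$.

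\begin{lemma}\label{lem:zeros}
Let $m\ge3$. There is a finite real linear combination $\alpha_0$ of the functions $\cos(\gamma\cdot\xi)$, $\gamma\in\Lambda$, such that
\begin{enumerate}
\item[(i)] $\alpha_0(0)>0$, and $\sum_{\omega\in\Omega}\alpha_0(\xi+\omega)h_1(\xi+\omega)>0$ for all $\xi\in\R^d$;
\item[(ii)] for every $\xi\in\R^d$ there is $k\in\Z^d$ with $\alpha_0(N^{-j}(\xi+2\pi k))\ne0$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ is odd, take $\alpha_0=1$. Let $m\ge4$ be even, and let $Z_0\subset\T^d$ be the finite set of points $\pi k$ with $k\in\Z^d$ and $c\cdot k$ odd. All the functions $\cos(\gamma\cdot\xi)$ with $\gamma\in\Lambda$ vanish on $Z_0$. Conversely, suppose that $\cos(\gamma\cdot\xi)=0$ for $\gamma=c/2$ and for the $d$ vectors obtained by adding a standard basis vector to $c/2$. Then $\xi\in\pi\Z^d$, and so $\xi\in Z_0$.

\emph{Step 1: choice of $\alpha_0$.} The even functions $\cos\xi_i$ and $\sin\xi_i\sin\xi_j$, $1\le i,j\le d$, determine a point of $\T^d$ up to sign. Consider at most $d+1$ points of $\T^d\setminus Z_0$ which are distinct up to sign, and single out one of them. Multiply one of the above $d+1$ cosines by at most $d$ factors, each equal to one of these even functions minus a constant. In this way we obtain a function which is nonzero at the chosen point and vanishes at the others. Its frequencies lie in a bounded subset of $\Lambda$ that does not depend on the points.

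Hence there is a finite set $S\subset\Lambda$ containing $\gamma_1$ with the following property: for lifts $\eta\in\R^d$ of any such points, the vectors $(\cos(\gamma\cdot\eta))_{\gamma\in S}$ are linearly independent. Put
\[
\alpha_0(\xi):=\sum_{\gamma\in S}t_\gamma\cos(\gamma\cdot\xi),
\]
where the real numbers $t_\gamma$ are algebraically independent over $\Q$. Such tuples are dense, so we can take $\alpha_0$ uniformly as close to $h_1$ as we like. Since $h_1(0)>0$ and $\sum_\omega h_1(\xi+\omega)^2=1$, we can ensure (i). As $|\alpha_0|$ is periodic, we may speak of the zeros of $\alpha_0$ in $\T^d$.

\emph{Step 2: zeros in a backward orbit.} For $x\in\T^d$, let $B(x):=\{y\in\T^d:N^jy=x\text{ for some }j\ge1\}$. Let $\mathbb K$ be the algebraic closure in $\C$ of $\Q(e^{ix_1},\dots,e^{ix_d})$, and let $d_x\le d$ be its transcendence degree. If $\eta$ is a lift of a point of $B(x)$, then each $\gamma\cdot\eta$ is a rational linear combination of $x_1,\dots,x_d,2\pi$. Thus $\cos(\gamma\cdot\eta)\in\mathbb K$.

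Suppose that $\alpha_0$ had $d_x+1$ zeros in $B(x)\setminus Z_0$ which are distinct up to sign. Then the $t_\gamma$ would satisfy $d_x+1$ independent linear equations over $\mathbb K$. The field generated by $\mathbb K$ and the $t_\gamma$ would have transcendence degree at most $d_x+\#S-(d_x+1)<\#S$ over $\Q$, which is impossible. So $\alpha_0$ has at most $2d_x$ zeros in $B(x)\setminus Z_0$.

\emph{Step 3: proof of \textup{(ii)}.} Call a point of $\T^d$ \emph{good} if it is not a zero of $\alpha_0$, and \emph{cyclic} if it is fixed by some $N^j$ with $j\ge1$. By (i), every point has a good preimage under $N$.

We claim that every $x$ has a good preimage which is not cyclic. This is clear if $x$ is not cyclic. Let $x$ be cyclic. Since $N^j-I$ is invertible, $x$ has coordinates in $2\pi\Q$, so $d_x=0$. By Step 2, all preimages of $x$ outside $Z_0$ are good. The values of $h$ at lifts of the $m$ preimages are orthonormal, and those over $Z_0$ lie in the span of $e_{p+1},\dots,e_\nu$. Hence at most $q=m/2$ preimages lie in $Z_0$, and at least $m/2\ge2$ are good. At most one preimage is cyclic, because $N$ is injective on the set of cyclic points. This proves the claim.

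Given $\xi$, choose a good noncyclic preimage $y_1$ of its class, and then successively a good preimage $y_{j+1}$ of $y_j$. As $y_1$ is not cyclic, the sets $\{y:N^jy=y_1\}$, $j\ge1$, are pairwise disjoint. By Step 2, only finitely many of them contain a zero. So all points of $B(y_l)$ are good for some $l$. Let $\eta$ be a lift of $y_l$ and write $N^l\eta=\xi+2\pi k$. The class of $N^{-j}(\xi+2\pi k)$ is $y_j$ for $j\le l$ and belongs to $B(y_l)$ for $j>l$. This proves (ii).
\end{proof}

\subsection{Proof of items (1) and (2) of Theorem~\ref{thm:main}}

\begin{proof}[\textbf{Proof of item (1)}]
\emph{Step 1: a gauge.} With $\alpha_0$ from Lemma~\ref{lem:zeros}, define
\[
g:=\min\Big\{1,\frac{2|\alpha_0|}{\alpha_0(0)}\Big\},\qquad G(\xi):=\prod_{j\ge1}g(N^{-j}\xi),\qquad\rho(\xi):=\min_{k\in\Z^d}\frac{\|\xi+2\pi k\|}{G(\xi+2\pi k)}.
\]
The function $g$ is continuous, even and periodic, and it equals $1$ near $0$. Hence $G$ is continuous and even, $0\le G\le1$, and $G=1$ near $0$. Each quotient in the minimum is continuous with values in $[0,\infty]$ and is at least $\|\xi+2\pi k\|$. By (ii), at each point one of them is finite. So locally only finitely many $k$ matter, and $\rho$ is a gauge.

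Consider the compact symmetric set
\[
U:=\{\eta\in\T^d:\rho(\eta)\le\lambda g(\eta)\rho(N\eta)\}.
\]
It contains a neighborhood of $0$. It contains no zero of $\alpha_0$, since $g(\eta)=0$ and $\eta\in U$ would force $\eta=0$. Moreover,
\begin{equation}\label{onto}
NU=\T^d.
\end{equation}
To see this, represent a given point of $\T^d$ by $\xi$ with $\rho(\xi)=\|\xi\|/G(\xi)$, and put $\eta:=N^{-1}\xi$. Then $G(\xi)=g(\eta)G(\eta)>0$, and $\rho(\eta)\le\|\eta\|/G(\eta)\le\lambda g(\eta)\rho(\xi)$.

Fix $\mu\in(\lambda,1)$. The set $U':=\{0\}\cup\{\eta\in\T^d:\rho(\eta)<\mu\rho(N\eta)\}$ contains $U$, is open and symmetric, and contains no point of $\Omega\setminus\{0\}$. Choose an even $C^\infty$ function $w\ge0$ on $\T^d$ which is positive on $U$ and has compact support in $U'$.

\emph{Step 2: an admissible vector.} For $f\in\{\alpha_0,w\alpha_0\}$, define $v_f$ by
\[
v_f(N\xi):=\sum_{\omega\in\Omega}f(\xi+\omega)h(\xi+\omega).
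\]
By \eqref{h}, the product $fh$ is periodic. It follows that $v_f$ is smooth and periodic, that $v_f(-\xi)=Jv_f(\xi)$, and that $v_f(N\xi)\cdot h(\xi)=f(\xi)$. Item (i) of Lemma~\ref{lem:zeros} says that $v_{\alpha_0}\cdot e_1>0$. By \eqref{onto},
\[
v_{w\alpha_0}(N\xi)\cdot v_{\alpha_0}(N\xi)=\sum_{\omega\in\Omega}(w\alpha_0^2)(\xi+\omega)>0.
\]
Hence $v:=v_{w\alpha_0}/|v_{w\alpha_0}|$ is admissible, with $u:=v_{\alpha_0}/|v_{\alpha_0}|$. The function
\[
\alpha(\xi)=v(N\xi)\cdot h(\xi)=(w\alpha_0)(\xi)\Big(\sum_{\omega\in\Omega}(w\alpha_0)^2(\xi+\omega)\Big)^{-1/2}
\]
equals $1$ near $0$, vanishes outside $U'$, and has no zero on $U$. Apply Proposition~\ref{prop:smooth} with $\delta:=\min_U|\alpha|$. We obtain a tight framelet $\{\psi^1,\dots,\psi^{m-1}\}$ with all the required properties except possibly orthonormality, and $a$ has no zero on $U$.

\emph{Step 3: orthonormality.} Since $\{h(\xi+\omega)\}_{\omega\in\Omega}$ is an orthonormal basis, \eqref{filters} gives
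\begin{equation}\label{qmf}
\sum_{\omega\in\Omega}|b_\ell(\xi+\omega)|^2=1,\qquad\ell=0,\dots,m-1.
\end{equation}
The continuous function $A(\xi):=\sum_k|\wh\phi(\xi+2\pi k)|^2$ on $\T^d$ satisfies $A(x)=\sum_{N\eta=x}|a(\eta)|^2A(\eta)$. By \eqref{qmf}, this is a convex combination. If $A$ attains its maximum at $x$, then by \eqref{onto} it also does so at a preimage $\eta\in U$, and $\rho(\eta)\le\lambda\rho(x)$. Iterating, we get $\max A=A(0)$. In the same way, $\min A=A(0)$.

By \eqref{qmf} and $a(0)=1$, the filter $a$ vanishes on $\Omega\setminus\{0\}$. For $k\in\Z^d\setminus\{0\}$, the least $j\ge1$ with $N^{-j}k\notin\Z^d$ therefore gives $a(2\pi N^{-j}k)=0$, and so $\wh\phi(2\pi k)=0$. Thus $A\equiv A(0)=1$, that is, $\phi$ has orthonormal integer shifts. Now \eqref{qmf} gives $\|\psi^\ell\|_{L_2}=1$ for all $\ell$. A tight frame with bound one which consists of unit vectors is an orthonormal basis.
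\end{proof}

\begin{proof}[\textbf{Proof of item (2)}]
Here $\nu=3$ and $h(\xi)\cdot e_1=0$. Let $\rho(\xi):=\min_k\|\xi+2\pi k\|$. Let $B$ be a closed $\|\cdot\|$-ball about $0$ whose translates by $2\pi\Z^d$ are disjoint, so that $\rho=\|\cdot\|$ on $B$. Choose an even $C^\infty$ function $\theta:\R^d\to[0,\pi/2]$ which is $0$ near $0$ and $\pi/2$ outside $\frac12B$. Define a periodic $v$ by
\[
v(\xi):=\cos\theta(\xi)\,h(N^{-1}\xi)+\sin\theta(\xi)\,e_1\quad\text{on }B,\qquad v:=e_1\quad\text{outside }B+2\pi\Z^d.
\]
This is a symmetric unit vector with $v\cdot e_1\ge0$, so it is admissible with $u=e_1$. Clearly $\alpha=1$ near $0$. By \eqref{h}, $\alpha(\eta)\ne0$ is possible only if $\eta\in N^{-1}\xi+2\pi\Z^d$ for some $\xi\in B$. In that case $\rho(\eta)\le\lambda\|\xi\|=\lambda\rho(N\eta)$. Proposition~\ref{prop:smooth} with $\mu=\lambda$ completes the proof.
\end{proof}

\section{The Structure of Compactly Supported Quasi-Tight Framelets}\label{sec:struct}

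\subsection{Shift-invariant spaces}

Let $R$ be the ring of trigonometric polynomials. It is a Noetherian unique factorization domain whose units are the nonzero monomials. Let $L_c$ be the space of compactly supported functions in $L_2(\R^d)$. It is an $R$-module, where $R$ acts by multiplication on Fourier transforms. Put $Df:=m^{1/2}f(M\cdot)$. Integrals over $\T^d$ are taken with respect to normalized measure.

Let $F:=[1,2)^d$ and $H:=L_2(F)$, and let $\{g_l\}$ be an orthonormal basis of $H$. The Zak transform $Zf(\xi):=\sum_{k\in\Z^d}f(\cdot+k)|_F\,e^{-ik\cdot\xi}$ maps $L_2(\R^d)$ unitarily onto $L_2(\T^d;H)$. It identifies $L_c$ with $H\otimes R$, and
\[
[f,g](\xi):=\sum_{k\in\Z^d}\wh f(\xi+2\pi k)\ol{\wh g(\xi+2\pi k)}=\la Zf(\xi),Zg(\xi)\ra_H.
\]
For vector functions, the bracket is taken entrywise.

We recall the fiber description of closed subspaces $X$ that are invariant under integer shifts \cite{bdr94,bow00}. The orthogonal projection $\Pi_X$ acts on $Zf(\xi)$ as the projection onto a closed subspace $X(\xi)$ of $H$. For almost every $\xi$, this subspace is the closed span of the vectors $Zf(\xi)$, where $f$ runs through any fixed countable set whose shifts generate $X$. Closed sums, intersections and orthogonal complements are taken fiberwise. Define
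\begin{equation}\label{dim}
\dim X:=\int_{\T^d}\dim X(\xi)\,d\xi=\sum_l\|\Pi_Xg_l\|^2=\int_F\sum_i|f_i(x)|^2dx,
\end{equation}
where $\{f_i\}$ is any orthonormal basis of $X$.

\begin{lemma}\label{lem:dim}
Let $X$ and $Y$ be closed shift-invariant subspaces of $L_2(\R^d)$.
\begin{enumerate}
\item $\dim\ol{X+Y}\le\dim X+\dim Y$. If $X\cap Y^\perp=\{0\}$, then $\dim X\le\dim Y$.
\item $DX$ is shift-invariant and $\dim DX=m\dim X$.
\item If $f\in L_c$, $0\ne\theta\in R$ and $\theta f\in X$, then $f\in X$.
\item If $\dim X<\infty$ and $X\cap L_c$ is dense in $X$, then $\dim X(\xi)$ equals the rank of the module $X\cap L_c$ almost everywhere. Moreover, $X\cap L_c\subseteq H_0\otimes R$ for a finite-dimensional subspace $H_0$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (3) hold fiberwise. For (2), the function $\sum_i|f_i|^2$ does not depend on the basis, so it is invariant under integer shifts. By \eqref{dim}, $\dim DX$ is its integral over $MF$, which is a fundamental domain of $M\Z^d$. This integral is $m\dim X$.

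For (4), a consideration of minors shows that finitely many elements of $L_c$ are independent over $R$ if and only if their Zak transforms are linearly independent almost everywhere. So $X\cap L_c$ has a finite maximal independent family, and its Zak transforms form a basis of $X(\xi)$ almost everywhere. Let $H_0$ be spanned by their finitely many coefficients. Then $X(\xi)\subseteq H_0$ almost everywhere, which gives the last claim.
\end{proof}

\subsection{The coarse scales of a framelet}

Fix a compactly supported quasi-tight framelet $\{\psi^1,\dots,\psi^s\}_{(\eps_1,\dots,\eps_s)}$. Let $Pf$ and $Qf$ be the parts of the sum \eqref{qtf} with $j<0$ and with $j=0$, respectively. Then $P$ and $Q$ are bounded and self-adjoint, and
\begin{equation}\label{PQ}
DPD^{-1}=P+Q,\qquad D^jPD^{-j}\to I\quad\text{strongly as }j\to\infty.
\end{equation}
The operator $I-P$ involves only the $\psi^\ell_{j;k}$ with $j\ge0$. These functions are permuted by integer shifts, and their supports have uniformly bounded diameters. Hence $P$ commutes with integer shifts and maps $L_c$ into $L_c$. Let $V$ be the closure of the range of $P$, and put $\cV:=V\cap L_c$. Then $V$ is shift-invariant and $\cV$ is dense in $V$.

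\begin{prop}\label{prop:V}
The number $r_0:=\dim V$ is an integer with $1\le r_0\le s/(m-1)$. If the framelet is tight or $s\le m$, then
\begin{equation}\label{nested}
D^{-1}\cV\subseteq\cV\qquad\text{and}\qquad D^{-1}\psi^1,\dots,D^{-1}\psi^s\in\cV.
\end{equation}
\end{prop}

\begin{proof}
For $t>0$, let $X_t$ be the spectral subspace of $P$ for the set $\R\setminus[-t,t]$. It is shift-invariant. Let $C$ be a Bessel bound, and let $w:=\sum_{\ell,k}|\psi^\ell(\cdot-k)|^2$, which is locally integrable. By \eqref{dim},
\[
t^2\dim X_t\le\sum_l\|Pg_l\|^2\le C\sum_{j<0}\sum_{\ell,k}\sum_l|\la g_l,\psi^\ell_{j;k}\ra|^2=C\sum_{j<0}\int_{M^jF}w(x)\,dx.
\]
The sets $M^jF$ with $j<0$ lie in one bounded set. Since $0\notin\ol F$, two of them are disjoint once their indices are far enough apart. Therefore $\dim X_t<\infty$.

Let $Y$ be the shift-invariant space generated by $\psi^1,\dots,\psi^s$, so that $\dim Y\le s$. By \eqref{PQ}, every nonzero $f\in DX_t$ satisfies $\|(P+Q)f\|>t\|f\|$. If instead $f$ is orthogonal to $X_t+Y$, then $\|(P+Q)f\|=\|Pf\|\le t\|f\|$. So $DX_t\cap(X_t+Y)^\perp=\{0\}$, and Lemma~\ref{lem:dim} gives
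\[
m\dim X_t\le\dim X_t+s.
\]
As $t$ decreases to $0$, the projections onto $X_t$ increase to $\Pi_V$. By monotone convergence in \eqref{dim}, $r_0\le s/(m-1)$. By Lemma~\ref{lem:dim}(4), $r_0$ is an integer, and $r_0\ge1$ because $P\ne0$ by \eqref{PQ}.

For \eqref{nested}, it suffices to show that $V$ and all $\psi^\ell$ lie in $DV$, which is the closure of the range of $P+Q$. If the framelet is tight, then $P\ge0$ and $Q\ge0$. Hence $\ker(P+Q)=\ker P\cap\ker Q=V^\perp\cap Y^\perp$, and the claim follows.

Now let $s\le m$. By Lemma~\ref{lem:dim}(4), the modules $\cV$ and $D\cV$ and all $\psi^\ell$ lie in $H_0\otimes R$ for some finite-dimensional $H_0$. In an orthonormal basis of $H_0$, the self-adjoint operators $P$ and $Q$ act on Zak transforms as Hermitian matrices $P(\xi)$ and $Q(\xi)$ of trigonometric polynomials, and they act as zero on $H_0^\perp$. Here $Q(\xi)=\Psi\DG(\eps_1,\dots,\eps_s)\Psi^*$, where $\Psi$ has the columns $Z\psi^\ell(\xi)$.

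For almost every $\xi$, the ranges of $P(\xi)$ and $P(\xi)+Q(\xi)$ are $V(\xi)$ and $(DV)(\xi)$, of dimensions $r_0$ and $mr_0$. Fix such a $\xi$, and let $mr_0+e$ be the dimension of the sum of these ranges. Diagonalizing both matrices, we can write their difference as $Q(\xi)=KEK^*$. Here $K$ has $(m+1)r_0$ columns and rank $mr_0+e$, and $E$ is an invertible diagonal matrix. Sylvester's rank inequality gives
\[
m\ge s\ge\rank Q(\xi)\ge2(mr_0+e)-(m+1)r_0=(m-1)r_0+2e.
\]
Hence $e=0$, that is, $V(\xi)\subseteq(DV)(\xi)$. So the range of $Q(\xi)$ lies in $(DV)(\xi)$. We also get $\rank Q(\xi)\ge m-1\ge s-1$. If $\rank\Psi=s$, then $\rank Q(\xi)=s$, and otherwise $\rank\Psi\le s-1\le\rank Q(\xi)$. In both cases $\Psi$ and $Q(\xi)$ have the same range. Thus $Z\psi^\ell(\xi)\in(DV)(\xi)$ for all $\ell$.
\end{proof}

\subsection{Invariant zero sets}

Trigonometric polynomials extend to $\C^d/2\pi\Z^d\cong(\C\setminus\{0\})^d$. For $\theta\in R$, let $\ol\theta\in R$ be the polynomial that equals the complex conjugate of $\theta$ on $\R^d$. A \emph{toral binomial} is a polynomial $e^{-ik\cdot\xi}-e^{-it}$, where $t\in\R$ and $k\in\Z^d$ has coprime entries. It is irreducible, and it equals its conjugate up to a unit. Any $\theta\in R$ that vanishes on the real hyperplane $k\cdot\xi=t$ also vanishes on the complex one, and is therefore divisible by this binomial.

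\begin{lemma}\label{lem:inv}
Let $Y\subset\C^d/2\pi\Z^d$ be the zero set of a nonzero $\theta\in R$. If $Y\subseteq NY+y_0$ for some $y_0\in\R^d$, then $\theta$ is a unit times a (possibly empty) product of toral binomials.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto N\zeta+y_0$ is a finite morphism, so it sends irreducible hypersurfaces onto irreducible hypersurfaces. Since $Y$ has finitely many components, the inclusion is an equality. Thus the set $A:=\{\operatorname{Im}\zeta:\zeta\in Y\}$ satisfies $NA=A$.

Let $\Delta$ be the finite set of nonzero differences of frequencies of $\theta$. At a zero of $\theta$, its two largest terms have comparable moduli. Hence there is a constant $C$ such that every $x\in A$ satisfies $|l\cdot x|\le C$ for some $l\in\Delta$. Applying this to $N^jx$, we get $\min_{l\in\Delta}|M^jl\cdot x|\le C$ for all $j\ge1$. We have $|M^jl|\to\infty$, and along a subsequence $M^jl/|M^jl|$ converges to a real unit vector $u_l$ for every $l\in\Delta$. It follows that $\prod_{l\in\Delta}\operatorname{Im}(u_l\cdot\zeta)=0$ on $Y$.

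Take a small connected smooth piece of a component of $Y$, and lift it to $\C^d$. By real analyticity, one factor $\operatorname{Im}(u_l\cdot\zeta)$ vanishes on the whole piece. So the holomorphic function $u_l\cdot\zeta$ is a real constant there. The piece is thus an open subset of a complex hyperplane, and $\theta$ vanishes on that hyperplane. By the linear independence of distinct exponentials, two frequencies of $\theta$ differ by a nonzero multiple of $u_l$. So the hyperplane has an equation $k\cdot\zeta=t$ with $t\in\R$ and with $k\in\Z^d$ having coprime entries. The component shares an open piece with the zero set of a toral binomial, and hence equals it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oep}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:oep}}]
\emph{Step 1: a free refinable module.} We construct a free submodule $\cF$ of $L_c$, with a finite basis $\phi=(\phi^1,\dots,\phi^r)^\tp$, such that
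\begin{equation}\label{F}
\cV\subseteq\cF,\qquad D^{-1}\cF\subseteq\cF,\qquad\cF=\ol{\cF}\cap L_c,
\end{equation}
where $\ol{\cF}$ is the closure in $L_2(\R^d)$.

By Lemma~\ref{lem:dim}, $\cV$ is a submodule of rank $r_0$ of some finitely generated free module $H_0\otimes R$, and the quotient is torsion-free. If $r_0=1$, then $\cV$ is generated by an element with coprime coordinates. Suppose that $d\le2$. The quotient embeds in a free module, so $\cV$ is the kernel of a map between free modules. As $R$ has global dimension $d\le2$, the module $\cV$ is projective. Finitely generated projective modules over $R$ are free \cite{swan}. So in both cases we take $\cF:=\cV$ and $r:=r_0$. Since $s<2(m-1)$ forces $r_0=1$, this will give item (2).

In the remaining cases, let $T$ be the tile of a digit set $\mathcal D$, and put $S(x):=\{k\in\Z^d:x-k\in T\}$. By \eqref{tile}, this finite set is nonempty. Call the nonempty level sets of $S$ \emph{cells}. They are bounded Borel sets which partition $\R^d$. We have $S(x+k)=S(x)+k$, and the diameter of $S(x)$ is at most that of $T$. Hence $\Z^d$ permutes the cells freely, with finitely many orbits. By \eqref{tile}, $k\in S(M^{-1}x)$ if and only if $S(x)$ meets $Mk+\mathcal D$. So $S(x)$ determines $S(M^{-1}x)$, and for every cell $A$ the set $MA$ is a finite union of cells.

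Let $\cF$ be the linear span of the functions $\chi_Af$, where $A$ is a cell and $f\in\cV$. Then $\cV\subseteq\cF$, and $D^{-1}(\chi_Af)=\chi_{MA}D^{-1}f\in\cF$ by \eqref{nested}. Each space $\chi_A\cV$ is finite-dimensional, because $\cV\subseteq H_0\otimes R$. Choose one cell $A$ in each orbit and an orthonormal basis of $\chi_A\cV$, and collect these functions in $\phi$. Their integer shifts are orthonormal and span $\cF$. Hence $\phi$ is a basis of the module $\cF$, and \eqref{F} holds.

By \eqref{nested} and \eqref{F}, the entries of $D^{-1}\phi$ and $D^{-1}\psi$ lie in $\cF$. This gives matrices $a$ and $b$ over $R$ satisfying the first two identities in \eqref{ref}.

\emph{Step 2: the matrix $\Theta$.} Enlarge $H_0$ so that $\cF\subseteq H_0\otimes R$. In an orthonormal basis of $H_0$, regard $P$ as a Hermitian matrix over $R$, and let $\Phi$ be the matrix with the columns $Z\phi^i$. Then $\Delta:=\det(\Phi^*\Phi)\ne0$. The columns of $P$ lie in $\cF$, so $P=\Phi K=K^*\Phi^*$ for a matrix $K$ over $R$. Hence $\Delta K^*=P\Phi\operatorname{adj}(\Phi^*\Phi)$ has its columns in $\cF$. By \eqref{F} and Lemma~\ref{lem:dim}(3), so does $K^*$.

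Therefore $P=\Phi\Theta^\tp\Phi^*$ for an $r\times r$ matrix $\Theta$ over $R$. As $\Phi$ has full column rank almost everywhere, $\Theta$ is Hermitian, and it is positive semidefinite if $P\ge0$. This gives item (1). In terms of brackets,
\begin{equation}\label{PTheta}
\la Pf,g\ra=\int_{\T^d}[\phi,f]^*\,\Theta\,[\phi,g],\qquad\la Qf,g\ra=\int_{\T^d}[\psi,f]^*\DG(\eps_1,\dots,\eps_s)[\psi,g].
\end{equation}
If $\wh f$ has compact support and $j$ is large, the first formula gives
\[
\la D^jPD^{-j}f,f\ra=(2\pi)^{-d}\int_{\R^d}|\wh f(\xi)|^2\,(\wh\phi^{\,*}\Theta\wh\phi)(N^{-j}\xi)\,d\xi.
\]
Letting $j\to\infty$ and using \eqref{PQ}, we obtain the last identity in \eqref{ref}.

\emph{Step 3: the filter bank identity.} Let $C_\omega(\xi)$ be the left side of \eqref{oep} minus the right side. By \eqref{ref},
\[
[\phi,Df](N\xi)=m^{-1/2}\sum_{\omega\in\Omega}a(\xi+\omega)[\phi,f](\xi+\omega),
\]
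and the same formula with $b$ in place of $a$ gives $[\psi,Df](N\xi)$. By \eqref{PQ}, we have $\la(P+Q)Df,Dg\ra=\la Pf,g\ra$. Insert \eqref{PTheta} and substitute $N\xi$ for $\xi$ on the left. This yields
\[
\sum_{\omega\in\Omega}\int_{\T^d}[\phi,f](\xi)^*\,C_\omega(\xi)\,[\phi,g](\xi+\omega)\,d\xi=0,\qquad f,g\in L_c.
\]
Since $\det[\phi,\phi]=\Delta$, the vectors $[\phi,f]$ with $f\in\cF$ include all of $\Delta R^r$. Hence $\sum_\omega C_\omega(\xi)\Delta(\xi+\omega)e^{-ik\cdot\omega}=0$ for all $k\in\Z^d$. The characters $k\mapsto e^{-ik\cdot\omega}$ are linearly independent, so every $C_\omega$ vanishes. This proves \eqref{oep}.

\emph{Step 4: item \textup{(3)}.} Let the framelet be tight with $s=m-1$. By item (2), we can take $r=1$. Let $E(\xi)$ be the $m\times m$ matrix with the columns $\binom{a(\xi+\omega)}{b(\xi+\omega)}$, $\omega\in\Omega$. Then \eqref{oep} reads
\[
E(\xi)^*\DG(\Theta(N\xi),I_s)E(\xi)=\DG(\Theta(\xi+\omega))_{\omega\in\Omega}.
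\]
Taking determinants, we see that $\Theta(N\xi)$ divides $\prod_\omega\Theta(\xi+\omega)$ in $R$. So the complex zero set $Y$ of $\Theta$ satisfies $Y\subseteq NY$. By Lemma~\ref{lem:inv}, $\Theta$ is a unit times a product of toral binomials.

Each of these binomials has a real zero at which the remaining, nonassociated factors do not vanish. Since $\Theta\ge0$ near that zero, the multiplicity of the binomial is even. Thus $\Theta=|\theta|^2$, where $\theta$ is a constant times a product of toral binomials. By \eqref{ref}, we can normalize $\theta$ so that $\theta(0)\wh\phi(0)=1$. Replace $\wh\phi$, $a$ and $b$ by
\[
\theta\wh\phi,\qquad\theta(N\cdot)\,a/\theta,\qquad b/\theta.
\]
Then \eqref{ref} and \eqref{oep} hold with $\Theta=1$. In particular, the new rational filters are bounded on $\R^d$. A toral binomial in a reduced denominator has a real zero at which the numerator does not vanish, and this would contradict boundedness. So the new filters belong to $R$.

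\emph{Step 5: item \textup{(4)}.} We use the classical eigenvalue argument for the transition operator. Suppose that some nonzero $\psi^\ell$ is $C^\infty$. Then $\cF\cap C^\infty$ is a nonzero submodule of $\cF$ which is invariant under $D^{-1}$. As $R$ is Noetherian, it is generated by the entries of a vector function $\eta$, and $\wh\eta(N\xi)=a_1(\xi)\wh\eta(\xi)$ for a matrix $a_1$ over $R$. Take $0\ne u\in\C^d$ with $Mu=\kappa u$, and put
\[
G_j(\xi):=\sum_{k\in\Z^d}|u^\tp(\xi+2\pi k)|^{2j}\,\wh\eta(\xi+2\pi k)\wh\eta(\xi+2\pi k)^*,\qquad j\ge0.
\]
Each $G_j$ is nonzero, and $G_j(N\xi)=|\kappa|^{2j}\sum_\omega(a_1G_ja_1^*)(\xi+\omega)$. So the $G_j$ are eigenvectors of one linear operator for the distinct eigenvalues $|\kappa|^{-2j}$, and they are linearly independent. But $G_j$ is the bracket of a derivative of $\eta$ with itself. Its entries are therefore trigonometric polynomials with frequencies in a finite set independent of $j$. This is a contradiction.
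\end{proof}

\subsection{Proof of item (3) of Theorem~\ref{thm:main}}

\begin{proof}[\textbf{Proof of item (3)}]
The bound $s\ge m-1$ is contained in Proposition~\ref{prop:V}. Let $m=2$, $\Omega=\{0,\omega\}$ and $s=1$. Taking the inner product of \eqref{qtf} with $f$ shows that $\eps_1=1$. By item (3) of Theorem~\ref{thm:oep}, there are $a,b\in R$ and a scalar $\phi$ with $\wh\phi(0)=1$ such that \eqref{ref} holds and
\[
\begin{bmatrix}a(\xi)&a(\xi+\omega)\\ b(\xi)&b(\xi+\omega)\end{bmatrix}
\]
is unitary. Its determinant is a unit of $R$. Hence $b(\xi)$ is a monomial of modulus one times $\ol a(\xi+\omega)$. Also $a(0)=1$ and $a(\omega)=0$.

Write $f\sim g$ if $f(\xi)=Ce^{iy\cdot\xi}g(\xi)$ almost everywhere for some $C\ne0$ and $y\in\R^d$. Put $u:=a/\ol a$ and $v:=\wh\phi\big/\ol{\wh\phi}$. Since $\psi$ is real-valued and has symmetry, $\wh\psi\big/\ol{\wh\psi}\sim1$. So \eqref{ref} gives $v(\xi)\sim u(\xi+\omega)$ and $v(N\xi)=u(\xi)v(\xi)$. Eliminating $v$, we obtain
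\[
u(N\xi+\omega)\sim u(\xi)u(\xi+\omega).
\]
This relation extends meromorphically to $\C^d$.

Write $u=u_1/u_2$ with coprime $u_1,u_2\in R$, and let $Y$ be the complex zero set of $u_1u_2$. It is the set of points near which $u$ fails to be holomorphic and nonzero. By the relation, $N\zeta+\omega\in Y$ implies $\zeta\in Y$ or $\zeta+\omega\in Y$. As $N\omega\in2\pi\Z^d$, we get $Y\subseteq NY+\omega$. By Lemma~\ref{lem:inv}, every irreducible factor of $u_1u_2$ is a toral binomial. But a toral binomial has the same multiplicity in $a$ and in $\ol a$, so it cancels in $u$. Hence $u$ is a monomial, and $\ol a(\xi)=e^{ik\cdot\xi}a(\xi)$ for some $k\in\Z^d$.

We finish as in the classical univariate case. Choose $\sigma\in\C$ with $\sigma^2=-e^{ik\cdot\omega}$. Then
\[
1=|a(\xi)|^2+|a(\xi+\omega)|^2=e^{ik\cdot\xi}\big(a(\xi)+\sigma a(\xi+\omega)\big)\big(a(\xi)-\sigma a(\xi+\omega)\big).
\]
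Both factors in parentheses are units, so $a$ has at most two terms. Note that $e^{-il\cdot\omega}$ equals $1$ for $l\in M\Z^d$ and $-1$ for all other $l\in\Z^d$. Thus $a(0)=1$ and $a(\omega)=0$ give $a(\xi)=(e^{-ik_0\cdot\xi}+e^{-ik_1\cdot\xi})/2$ for a digit set $\{k_0,k_1\}$. By \eqref{tile}, the function $\chi_T/|T|$ has integral one and satisfies the same refinement equation as $\phi$. So $\phi=\chi_T/|T|$. Finally, $b(\xi)=Ce^{-il\cdot\xi}(e^{-ik_0\cdot\xi}-e^{-ik_1\cdot\xi})/2$ with $l\in\Z^d$ and $|C|=1$, and $C=\pm1$ because $\psi$ is real-valued. This is \eqref{haar}, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\end{document}
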